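\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\tphi}{\widetilde{\phi}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Quantum Potential for Diffraction and Exchange at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical potential that reproduces the density of an ideal Fermi gas around an impurity is determined at arbitrary coupling, bound states included, up to a rigorously bounded remainder. With the usual hypernetted chain Pauli potential between the electrons, the local average of the remainder is less than $1.06\,k_BT$ in magnitude for every coupling and degeneracy. The same bound is proved for an exact Pauli potential at small fugacity. For an ion of charge $Z$ the pointwise remainder is $O(\ln^3Z)$, while the depth of the potential grows as $Z^{3/2}$. The Kelbg and improved Kelbg forms give $Z$ and $Z^2$ instead.
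\end{abstract}

\maketitle

\section{Introduction}

Classical simulations of electrons and ions rely on effective interactions, or quantum potentials, to stand in for diffraction and the exclusion principle. Diffraction is usually taken from the two particle density matrix. To first order in the coupling this gives the Kelbg potential \cite{kelbg}. Fits to the full two particle solution give the improved Kelbg potentials \cite{filinov}, now available for nuclear charges up to $54$ \cite{whitley}. Exclusion is represented by a repulsive Pauli potential chosen to give the pair correlations of the ideal Fermi gas \cite{lado}, in practice by inverting the hypernetted chain (HNC) equation \cite{perrot}. These two constructions are made separately, although a strongly attractive ion collects many electrons within a thermal wavelength. Simulations of carbon with such potentials show unphysical clustering once the K shell is about half occupied \cite{whitley}.

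Dufty, Dutta, Bonitz, and Filinov \cite{source} posed the problem in which both effects enter together. An impurity is fixed in an ideal Fermi gas, the Pauli potential is regarded as known, and the electron-impurity potential is required to give the quantum density. They solved this problem to first order in the coupling. After a further approximation they obtained a Kelbg form with a degeneracy dependent length, and left bound states at finite fugacity for future study. Later work goes beyond first order by applying approximate closures to the nonuniform classical fluid \cite{dw,dd1,dd2,wrighton}, without an estimate of the error.

Some rigorous information is available from classical density functional theory. In a finite volume the potential for a given density exists and is unique under broad conditions \cite{ccl}. It has a convergent series when the density is everywhere small \cite{jkt}. The local density approximation to the free energy is controlled for slowly varying profiles, with a constant that grows exponentially with the maximum density \cite{jlm}. Near a strongly attractive ion, however, the density is neither small nor slowly varying.

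The aim of this work is to remove the restriction to weak coupling in Ref.~\cite{source} while keeping control of the error. It is shown that the potential equals an explicit functional of the quantum density, plus a remainder whose local average is bounded independently of the impurity. The functional itself is the mean field one. It is familiar as a high density approximation for soft particles \cite{likos}, and Dutta and Dufty used it for trapped electrons as a simplification of their HNC expression (Eqs.~(41) and (43) of Ref.~\cite{dd2}). The new results are the error bounds, the proof that Pauli potentials meet their hypothesis, and the resulting strong coupling form for an ion. They show that the HNC expression has an error of the same order as the potential, while the simpler expression is asymptotically exact.

The scope is that of Ref.~\cite{source}: equilibrium, one fixed impurity, and no Coulomb repulsion among the electrons. For a given Pauli potential the classical many-body problem is treated without approximation. The results cover the HNC Pauli potential at every fugacity and an exact Pauli potential at small fugacity.

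\section{Quantum potentials at arbitrary coupling}

Energies are measured in units of $k_BT=1/\beta$ and lengths in units of $\lambda/\sqrt{4\pi}$, where $\lambda=\sqrt{2\pi\hbar^2\beta/m}$. An electron in the central field $V$ of the impurity has the Hamiltonian $\widehat h=-\nabla^2+\beta V$. At fugacity $z$ the quantum density is
\begin{equation}
n_{ei}(r)=2\langle\br|F(\widehat h)|\br\rangle,\qquad F(E)=\left(z^{-1}e^{E}+1\right)^{-1}.
\end{equation}
The only assumption on $V$ in this section is that $n_{ei}$ is continuous, positive, and bounded. For $V=0$ the density is a constant $n_e$, and the pair density is $n_e^2(1-b(r))$ with
\begin{equation}
b(r)=\frac12\left(\int d\bp\,P(\bp)e^{i\bp\cdot\br}\right)^2,\qquad
P(\bp)=\frac{F(p^2)}{I},\qquad I=\int d\bp\,F(p^2)=4\pi^3n_e .
\end{equation}
Fourier transforms are written $\widetilde b(\bk)=\int d\br\,e^{i\bk\cdot\br}b(r)$, and $*$ denotes convolution over all space. The structure factor $S$ and direct correlation function $c$ of the Fermi gas are given by $S=1-n_e\widetilde b$ and $n_e\widetilde c=1-1/S$.

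The classical fluid has a Pauli potential $\phi=\beta\mathcal V_{ee}$ and an electron-impurity potential $u=\beta\mathcal V_{ei}$. It occupies a periodic cube of side $L\geq1$ centered on the impurity, with grand canonical weights
\begin{equation}
\frac{\zeta^N}{N!}\exp\Big(-\sum_{\alpha}u(\bq_\alpha)-\sum_{\alpha<\sigma}\phi_L(\bq_\alpha-\bq_\sigma)\Big).
\label{weights}
\end{equation}
Here $\phi_L$ is the sum of $\phi$ over periodic images, and $\phi_0\equiv\phi_L(0)$ tends to $\phi(0)$ as $L\to\infty$. The activity $\zeta$ is chosen to give the density $n_e$ when $u=0$. Then $u$ is defined by requiring the density in the cube to be $n_{ei}$. All densities are continued periodically.

A real, continuous, radial potential $\phi$ will be called \emph{admissible} if there are constants $a>\kappa>0$ such that $\phi=O(e^{-ar})$, $\tphi=O(e^{-ak})$, and
\begin{equation}
\big|\tphi(\bk+i\kappa\bs)-\tphi(\bk)\big|\leq\tphi(\bk)
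\label{adm}
\end{equation}
for all real $\bk$ and unit vectors $\bs$. This strengthens the condition $\tphi\geq0$. In particular $|\phi_L|\leq\phi_0$ and the pair energy is at least $-N\phi_0/2$, so the sums over $N$ converge. It is proved in Sec.~\ref{pauli} that the Pauli potentials named in the Introduction are admissible, with $\phi(0)<1.06$.

Local averages over the electrons are defined by
\begin{equation}
\overline A=\frac{w*(n_{ei}A)}{\cN},\qquad \cN=w*n_{ei},\qquad w(r)=\frac{2\kappa r}{\sinh2\kappa r}.
\end{equation}
Thus $\cN(\br)$ counts the electrons within a distance of order $1/\kappa$ from $\br$. This distance does not depend on the impurity. Let $n_{\min}(\br)$ be the minimum density in the cube of side $a/8$ centered at $\br$.

The main result can now be stated. For every admissible $\phi$ the potential $u$ exists, is unique, and has the form
\begin{equation}
u=u_0+R,\qquad u_0=-\ln\frac{n_{ei}}{n_e}-\phi*(n_{ei}-n_e).
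\label{main}
\end{equation}
At every point the remainder obeys
\begin{equation}
R\geq-\phi_0,\qquad \big|\overline R\big|\leq\phi_0,\qquad \overline{|R|}\leq2\phi_0,
\label{mean}
\end{equation}
and
\begin{equation}
R\leq C\min\left\{\sqrt{\cN},\ \frac{\cN}{n_{\min}}\ln^3(2+\cN)\right\}.
\label{point}
\end{equation}
Throughout, $C$ denotes positive constants that may depend on $\phi$ and $z$, but not on $V$, $\br$, or $L$. Equations (\ref{main})--(\ref{point}) are proved in the next three subsections.

\subsection{Local sum rule}

Consider (\ref{weights}) with any continuous periodic $u$. Denote its density by $n$, and put $\cN=w*n$. Let $\nu$ be the microscopic density, including images. The energy of an added particle is $W=\phi*\nu$, with fluctuation $Y=\phi*(\nu-n)$. Separating one particle in (\ref{weights}) gives Widom's insertion formula \cite{widom}, $n=\zeta e^{-u}\langle e^{-W}\rangle$. Equivalently,
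\begin{equation}
\ln(n/\zeta)+u+\phi*n=\Delta,\qquad \Delta(\br)\equiv\ln\langle e^{-Y(\br)}\rangle .
\label{widom}
\end{equation}
Let $\langle\cdot\rangle_{\br}$ be the normalized average with the extra weight $e^{-W(\br)}$. It describes the other particles when one is held at $\br$. Since $\Delta(\br)=-\ln\langle e^{Y(\br)}\rangle_{\br}$ as well, Jensen's inequality applied to the two expressions for $\Delta$ gives
\begin{equation}
0\leq\Delta(\br)\leq J(\br)\equiv-\langle Y(\br)\rangle_{\br}.
\label{jensen}
\end{equation}
A particle and its images contribute $\phi_0$ to $W$ at its own position. Therefore
\begin{equation}
\big\langle(\nu(\br)-n(\br))Y(\br)\big\rangle=n(\br)\big(\phi_0-J(\br)\big).
\label{self}
\end{equation}

The integral of the left side over the cube is non-negative because $\tphi\geq0$. This is Onsager's argument \cite{onsager}. It bounds $J$ only on average over the whole fluid, which says nothing near the impurity. What is needed is a localized weight that preserves the positivity, as in Lieb's bound on ionization \cite{lieb}.

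Put the origin at an arbitrary point. For a real periodic measure $\mu$, define
\begin{equation}
Q(\mu)=\int d\br\,w(r)\mu(\br)(\phi*\mu)(\br).
\end{equation}
The weight has been chosen so that $1/w=[e^{2\kappa\bs\cdot\br}]_{\bs}$, where the brackets denote the average over directions $\bs$. The measures $\eta_{\bs}=e^{\kappa\bs\cdot\br}w\mu$ are finite and satisfy
\[
\mu=[e^{\kappa\bs\cdot\br}\eta_{\bs}]_{\bs},\qquad w\mu=e^{-\kappa\bs\cdot\br}\eta_{\bs}.
\]
The transform of $e^{-\kappa\bs\cdot\br}\phi$ is $\tphi(\bk+i\kappa\bs)$. Hence
\begin{align}
(\phi*\mu)(\br)&=\left[\int\frac{d\bk}{(2\pi)^3}\,e^{(\kappa\bs-i\bk)\cdot\br}\,\tphi(\bk+i\kappa\bs)\,\widetilde\eta_{\bs}(\bk)\right]_{\bs},
\label{field}\\
Q(\mu)&=\left[\int\frac{d\bk}{(2\pi)^3}\,\mathrm{Re}\,\tphi(\bk+i\kappa\bs)\,|\widetilde\eta_{\bs}(\bk)|^2\right]_{\bs}\geq0,
\label{pos}
\end{align}
where the sign follows from (\ref{adm}).

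Multiplying (\ref{self}) by $w$ and integrating over all space gives the sum rule
\begin{equation}
\int d\br\,wnJ+\langle Q(\nu-n)\rangle=\phi_0\cN(\mathbf 0).
\label{sumrule}
\end{equation}
The origin was arbitrary, so (\ref{jensen}) and (\ref{pos}) imply
\begin{equation}
0\leq w*(n\Delta)\leq\phi_0\cN
\label{avg}
\end{equation}
everywhere and for every external potential. For $u=0$, $\Delta$ is a constant $\Delta_e$, and (\ref{avg}) gives $0\leq\Delta_e\leq\phi_0$. Subtracting (\ref{widom}) for the uniform fluid from (\ref{widom}) for $n=n_{ei}$ yields (\ref{main}) with
\begin{equation}
R=\Delta-\Delta_e .
\end{equation}
The three bounds (\ref{mean}) follow.

\subsection{Pointwise bounds}

Squaring (\ref{adm}) gives $|\tphi(\bk+i\kappa\bs)|^2\leq2\tphi(\bk)\,\mathrm{Re}\,\tphi(\bk+i\kappa\bs)$. The Schwarz inequality in (\ref{field}) then shows that $\phi*\mu$ extends analytically to complex $\br$ with $|\br|\leq a/4$, and that there
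\begin{equation}
|(\phi*\mu)(\br)|^2\leq2Q(\mu)\int\frac{d\bk}{(2\pi)^3}\,\tphi(\bk)e^{2(k+\kappa)|\br|}\leq CQ(\mu).
\label{eval}
\end{equation}

The average $\langle\cdot\rangle_{\mathbf 0}$ is again of the form (\ref{weights}), with $u$ replaced by $u+\phi_L$. Denote its properties by primes. Set $\mu=n'-n$ and $y=\phi*\mu$, so that $J(\mathbf 0)=-y(\mathbf 0)$. In this subsection $\cN$, $\cN'$, and $n_{\min}$ are evaluated at the origin. The difference of (\ref{widom}) for the two ensembles is
\begin{equation}
\ln(n'/n)+y=\Delta'-\Delta-\phi_L .
\label{diff}
\end{equation}
Multiply by $w\mu$ and integrate. Since $\Delta$ and $\Delta'$ are non-negative, $\mu(\Delta'-\Delta)\leq n'\Delta'+n\Delta$. Using (\ref{avg}) for both ensembles and $|\phi_L|\leq\phi_0$ gives
\begin{equation}
\int d\br\,w(n'-n)\ln\frac{n'}{n}+Q(\mu)\leq2\phi_0(\cN+\cN').
\end{equation}
By convexity the first term is at least $\cN(t-1)\ln t$, where $t=\cN'/\cN$. Thus $(t-1)\ln t\leq2\phi_0(1+t)$, which bounds $t$. Consequently
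\begin{equation}
\cN'\leq C\cN,\qquad Q(\mu)\leq C\cN.
\label{energy}
\end{equation}
Equations (\ref{jensen}) and (\ref{eval}) now give $\Delta(\mathbf 0)\leq|y(\mathbf 0)|\leq C\sqrt{\cN}$. This is the first bound in (\ref{point}).

For the second bound, (\ref{diff}) and $\ln x\leq x$ imply
\[
-y\leq\phi_0+\Delta+n'/n,\qquad y\leq\phi_0+\Delta'+n/n'.
\]
Integrate the first inequality against $wn$ and the second against $wn'$. With $y_-=\max(-y,0)$, the results are
\begin{align}
\int d\br\,wny_-&\leq2\phi_0\cN+\cN',\\
\int d\br\,wny=\int d\br\,wn'y-Q(\mu)&\leq2\phi_0\cN'+\cN .
\end{align}
As $|y|=y+2y_-$, it follows that $\int wn|y|\leq C\cN$. The integral of $|y|$ over the cube of side $a/8$ is therefore at most $C\cN/n_{\min}$.

Analyticity converts this into a bound at the center. By (\ref{eval}), (\ref{energy}), and Cauchy's estimates, the Taylor polynomial of $y$ of degree $l$ differs from $y$ on that cube by at most $C2^{-l}\sqrt{\cN}$. A polynomial $p$ of degree $l$ in one variable obeys the Nikolskii inequality
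\[
|p(0)|\leq(l+1)\int_{-1}^1dx\,|p(x)|.
\]
Indeed, $p(\cos\theta)\sin\theta$ has at most $2l+3$ Fourier coefficients, each bounded by $\pi^{-1}\int_{-1}^1|p|$. Applying this inequality in each coordinate gives
\begin{equation}
|y(\mathbf 0)|\leq C(l+1)^3\left(\frac{\cN}{n_{\min}}+2^{-l}\sqrt{\cN}\right).
\end{equation}
Choose $l=\lceil\log_2(2+\cN)\rceil$ and note that $\cN/n_{\min}\geq C^{-1}$. This proves the second bound in (\ref{point}).

\subsection{Existence and thermodynamic limit}

Solvability in a finite volume is known in much greater generality \cite{ccl}, but here it follows quickly from the bounds. Fix a positive continuous periodic target density $n$. For a continuous periodic function $D$ and $0\leq t\leq1$, let
\[
T_t(D)=\ln\big\langle e^{-t\phi*(\nu-n)}\big\rangle ,
\]
where the ensemble has pair potential $t\phi$ and local activity $\zeta e^{-u}=ne^{t\phi*n-D}$. By the insertion formula, its density is $n$ exactly when $T_t(D)=D$.

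The map is continuous in $(t,D)$, and $T_0=0$. It takes bounded sets to functions with uniformly bounded values and gradients, so it is compact. Since $t\phi$ is admissible, all fixed points obey $0\leq D\leq C\sqrt{\cN}$, uniformly in $t$. These are the hypotheses of the Leray--Schauder theorem \cite{gt}, which gives a fixed point at $t=1$.

Uniqueness follows from Mermin's argument \cite{mermin}. For local activities $\zeta_1$ and $\zeta_2$, the two relative entropies of the ensembles add to $\int(n_1-n_2)\ln(\zeta_1/\zeta_2)$. Equal densities therefore imply equal ensembles, and hence $\zeta_1=\zeta_2$. In particular, the activity for $n=n_e$ is constant, and $u$ is even about the impurity.

Derivatives are also controlled. Differentiating the definition of $\Delta$ at the arbitrary origin gives
\[
\partial_i\Delta=-\partial_iy,\qquad
\partial_i\partial_j\Delta=-\partial_i\partial_jy+\langle\partial_iY'\,\partial_jY'\rangle_{\mathbf 0},
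\]
with $Y'=\phi*(\nu-n')$. The derivatives of $y$ are bounded by (\ref{eval}) and (\ref{energy}). The last term is at most $C\langle Q(\nu-n')\rangle_{\mathbf 0}\leq C\cN$ in magnitude, by (\ref{eval}) and (\ref{sumrule}).

Thus, for a given impurity, $R$ and its first two derivatives are bounded uniformly in $L$. Every sequence $L\to\infty$ has a subsequence along which $R$ and $\nabla R$ converge locally uniformly. Each such limit obeys (\ref{main})--(\ref{point}) with $\phi_0=\phi(0)$, and has $\nabla R=0$ at the impurity. The results below hold for every such limit, so no assumption about phase transitions is needed.

\subsection{Pauli potentials}
\label{pauli}

Inverting the HNC equation for the uniform Fermi gas gives \cite{perrot,dd1}
\begin{equation}
\phi=\phi_1+\phi_2,\qquad \phi_1=-\ln(1-b),\qquad \phi_2=-b-c.
\label{hnc}
\end{equation}
With $P_j$ the $j$-fold convolution of $P$, the transforms are
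\begin{equation}
\tphi_1=(2\pi)^3\sum_{j\geq1}\frac{P_{2j}}{j2^j},\qquad \tphi_2=\frac{(1-S)^2}{n_eS}.
\label{series}
\end{equation}
Both are positive, since $1-S(k)=IP_2(k)\leq IP_2(0)<1$.

To verify (\ref{adm}), note that $P$ is proportional to $e^{-p^2}/(1+ze^{-p^2})$, and so $P_3\geq C^{-1}e^{-p^2/3}$. Let $\bv$ be complex, with $|\bv|\leq\delta$ and $\delta$ small. The denominator stays away from zero when $\bp$ is replaced by $\bp+\bv$, because the exponential is small for large $p$ and has a small phase otherwise. Hence
\[
|P(\bp+\bv)|\leq Ce^{-p^2/2}\leq CP_3(\bp).
\]
Shifting just one factor of the convolution gives $|P_{2j}(\bk+\bv)|\leq CP_{2j+2}(\bk)$, with $C$ independent of $j$. Successive coefficients in (\ref{series}) have ratio at most four. Therefore
\begin{equation}
|\widetilde b(\bk+\bv)|+|\tphi_1(\bk+\bv)|\leq C\tphi_1(\bk).
\label{shift}
\end{equation}

As $S$ is bounded and analytic in this tube, $\delta$ can be reduced so that $|S(\bk+\bv)|\geq S(0)/2$. Then $|\tphi_2|\leq C|\widetilde b|$ there, and $|\tphi(\bk+\bv)|\leq C\tphi(\bk)$. Cauchy's estimate gives
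\begin{equation}
|\tphi(\bk+i\kappa\bs)-\tphi(\bk)|\leq C\kappa\,\tphi(\bk)
\label{cauchy}
\end{equation}
for small $\kappa$, which proves (\ref{adm}).

Next choose $a<\delta$ so small that $B=\int d\bp\,Pe^{ap}<\sqrt2$. Then $e^{ak}P_{2j}(k)\leq CB^{2j}$, and (\ref{series}) gives $\tphi=O(e^{-ak})$. A shift of the contour in the inverse transform gives $\phi=O(e^{-ar})$. Thus the HNC potential is admissible for every $z$.

The same proof applies to $\phi_1$ alone, with constants uniform for $0<z\leq1$. With a Gaussian $P$ it also covers the fitted forms $-\ln(1-A_1e^{-A_2r^2})$, with $0<A_1<1$ and $A_2>0$, used in simulations \cite{jones,whitley}.

The value $\phi(0)$ can be bounded independently of $z$. Write $F$ for $F(p^2)$, and let $\Theta$ be the indicator of the centered ball of volume $I$. Since $0\leq F\leq1$, replacing $F$ by $\Theta$ cannot lower its integral against a radially decreasing function. Convolutions of such functions are radially decreasing. Making the replacement twice therefore gives $\int_KF*F\leq\int_K\Theta*\Theta$ for every centered ball $K$. Taking for $K$ the set where $1-S=F*F/I$ exceeds $t>0$ yields
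\[
\int d\bk\,(1-S-t)_+\leq\int d\bk\,(1-S_0-t)_+ .
\]
Here $S_0$ is the ground state structure factor at the same density. It equals $(3x-x^3)/2$ for $x\leq1$ and one otherwise, where $x$ is $k$ divided by the diameter of the Fermi sphere. The convex function $\xi^2/(1-\xi)$ is a positive superposition of the functions $(\xi-t)_+$. Hence
\begin{equation}
\phi(0)\leq\ln2+12\int_0^1dx\,x^2\frac{(1-S_0)^2}{S_0}=\ln2+12\ln\frac32-\frac92<1.06 .
\label{number}
\end{equation}

The potential (\ref{hnc}) gives the Fermi pair density only within the HNC approximation. At small $z$ an exact admissible potential can be constructed by a fixed point argument in the cluster expansion, of the kind used by Koralov for hard cores \cite{koralov}. All constants in this construction are uniform for $0<z\leq1$.

Iterating (\ref{shift}) with real shifts gives $\tphi_1\geq C^{-1}e^{-Ak}$ for some $A$. Put $\vartheta(\br)=e^{-\delta r}(1+r)^{-4}$, which satisfies $\vartheta*\vartheta\leq C\vartheta$. Let $\mathcal B$ be the set of functions $\omega$ that are analytic for $|\mathrm{Im}\,\br|<A$, real and radial for real $\br$, and bounded in modulus by $\epsilon\vartheta(\mathrm{Re}\,\br)$. This set is convex, and compact under locally uniform convergence. Contour shifts give
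\[
|\widetilde\omega(\bk+i\kappa\bs)|\leq C\epsilon e^{-Ak}\leq\tfrac14\tphi_1(\bk),\qquad0\leq\kappa\leq\delta,
\]
for a fixed small $\epsilon$. Choose $\kappa$ so that (\ref{cauchy}) holds for $\phi_1$ with $C\kappa\leq1/4$. For $\phi=\phi_1+\omega$, the left side of (\ref{adm}) is then at most $3\tphi_1/4\leq\tphi$. Every such $\phi$ is therefore admissible, and $\phi(0)\leq\ln2+\epsilon<1.06$.

Shifting the momentum contour in the definition of $b$ gives $|b(\br)|\leq Ce^{-2\delta|\mathrm{Re}\,\br|}$ in the tube. Thus the Mayer function $f=(1-b)e^{-\omega}-1$ obeys $|f|\leq C\vartheta(\mathrm{Re}\,\br)$. In the infinite uniform fluid the activity expansions are
\begin{align}
\Psi\equiv\ln\langle e^{-W(\mathbf 0)}\rangle&=\sum_{j\geq1}\frac{\zeta^j}{j!}\int d\bq_1\cdots d\bq_j\,\mathcal U_jX_{\mathbf 0},\\
\Omega(\br)\equiv\ln\langle e^{-W(\mathbf 0)-W(\br)}\rangle-2\Psi&=\sum_{j\geq1}\frac{\zeta^j}{j!}\int d\bq_1\cdots d\bq_j\,\mathcal U_jX_{\mathbf 0}X_{\br}.
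\end{align}
Here $\mathcal U_j$ is the sum of connected Mayer graphs, and $X_{\br}=\prod_\alpha(1+f(\br-\bq_\alpha))-1$. The tree graph inequality \cite{py} bounds $|\mathcal U_j|$ by $e^{j\phi(0)/2}$ times the sum of $\prod|f|$ over the $j^{j-2}$ trees. Also $|X_{\br}|\leq C^j\sum_\alpha|f(\br-\bq_\alpha)|$. In each term for $\Omega$, integrate first over the branches off the path from $\mathbf 0$ to $\br$, and then use $\vartheta*\vartheta\leq C\vartheta$ along the path. For small $\zeta$ the series converge uniformly, with
\[
|\Psi|\leq C\zeta,\qquad |\Omega(\br)|\leq C\zeta\,\vartheta(\mathrm{Re}\,\br).
\]

Since $n_e\to0$ as $z\to0$, the map $(\omega,\zeta)\mapsto(\Omega,n_ee^{-\Psi})$ takes $\mathcal B\times[0,2n_e]$ into itself for small $z$. It is continuous by dominated convergence, so the Schauder--Tychonoff theorem gives a fixed point. There the density is $\zeta e^{\Psi}=n_e$, and the pair density is $n_e^2e^{\Omega-\phi}=n_e^2(1-b)$, as required. Only the gas far from the impurity has to be dilute. The density near the impurity is unrestricted.

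\section{Coulomb interaction}

For a point charge $Ze$ the potential is $\beta V=-\gamma/r$, with $\gamma=\sqrt{4\pi}\beta Ze^2/\lambda$. For $Z>0$ the binding energy of the ground state is $\gamma^2/4$. The operators $e^{-\widehat h}$ and $F(\widehat h)$ have bounded continuous kernels with positive diagonals \cite{simon}, so Sec.~II applies. It will now be shown that, in the thermodynamic limit,
\begin{equation}
\sup_{\br}|u(\br)-u_0(r)|\leq
\begin{cases}
C,&\gamma\leq1,\\
C\ln^3(2+\gamma),&\gamma\geq1 .
\end{cases}
\label{coulomb}
\end{equation}

For $\gamma\leq1$, use $F(E)\leq ze^{-E}$ and the fact that the kernel of $e^{-\widehat h}$ increases with $\gamma$. Then $n_{ei}\leq C$, and the first line follows from (\ref{mean}) and (\ref{point}).

For $\gamma\geq1$, let $n_b$ be the density obtained by filling all bound states with both spins. By scaling, $n_b(r)=\gamma^3\rho(\gamma r)$. Heilmann and Lieb \cite{hl} showed that the positive continuous function $\rho$ has the Thomas--Fermi tail $\rho(x)\sim x^{-3/2}/3\pi^2$. Hence
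\begin{equation}
C^{-1}\left(\frac{\gamma}{1+r}\right)^{3/2}\leq n_b(r)\leq C\left(\frac\gamma r\right)^{3/2},\qquad
\lim_{\gamma\to\infty}\frac{n_b(r)}{\gamma^{3/2}}=\frac{1}{3\pi^2r^{3/2}}.
\label{bound}
\end{equation}

It remains to estimate the thermal correction. For any $M\geq1$, the Fermi function differs from the indicator of $E<0$ by at most $Ce^{-|E|}\leq CM^2/(E^2+M^2)$. Thus
\[
|n_{ei}(r)-n_b(r)|\leq CM^2\|\psi\|^2,\qquad \psi=(\widehat h-iM)^{-1}|\br\rangle .
\]
Put $U=1+\gamma/r$ and take $M\leq U$. Compare $\psi$ with the Green function for a constant potential,
\[
\psi_0(\br')=\frac{e^{ik|\br'-\br|}}{4\pi|\br'-\br|},\qquad k^2=\frac\gamma r+iM,\qquad
\sigma\equiv\mathrm{Im}\,k\geq\frac{M}{\sqrt{8U}} .
\]
The resolvent identity gives $M\|\psi\|\leq M\|\psi_0\|+\|(\gamma/r-\gamma/r')\psi_0\|$, where $\|\psi_0\|^2=1/8\pi\sigma$. Since $|1/r-1/r'|\leq|\br-\br'|/rr'$,
\[
\|(\gamma/r-\gamma/r')\psi_0\|^2\leq\frac{\gamma^2}{r^2}\int d\br'\,\frac{e^{-2\sigma|\br'-\br|}}{r'^2}\leq\frac{C\gamma^2}{r^4\sigma^3}.
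\]
The last step follows by splitting the integral at $r'=r/2$. Altogether $M^2\|\psi\|^2\leq C(MU^{1/2}+r^{-2}U^{7/2}M^{-3})$, and the choice $M=U^{7/8}$ yields
\begin{equation}
|n_{ei}(r)-n_b(r)|\leq C\left(U^{11/8}+r^{-2}U^{7/8}\right).
\label{thermal}
\end{equation}

The right side is locally integrable, and $w$ decays exponentially. Also $n_{ei}\geq F(0)n_b$. Equations (\ref{bound}) and (\ref{thermal}) therefore give
\[
\cN(r)\leq C\left(1+\frac{\gamma}{1+r}\right)^{3/2},\qquad
n_{\min}(\br)\geq C^{-1}\left(\frac{\gamma}{1+r}\right)^{3/2}.
\]
For $r\leq\gamma$ the ratio $\cN/n_{\min}$ is bounded, and the second estimate in (\ref{point}) applies. For $r\geq\gamma$, $\cN$ itself is bounded, and the first applies. This completes the proof of (\ref{coulomb}).

\subsection{Strong coupling}

Let $\gamma\to\infty$ at fixed $z$. The inequality $F(E)\leq Ce^{-E/\gamma^2}$ and scaling give $n_{ei}\leq C\gamma^3$. With the lower bound above, the logarithm in $u_0$ is $O(\ln\gamma)$ on bounded sets. The convolution is evaluated from (\ref{bound}) and (\ref{thermal}) by dominated convergence. Equation (\ref{coulomb}) then gives
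\begin{equation}
\lim_{\gamma\to\infty}\frac{u(\br)}{\gamma^{3/2}}=-\frac{1}{3\pi^2}\int d\br'\,\frac{\phi(|\br-\br'|)}{r'^{3/2}},
\label{strong}
\end{equation}
uniformly on bounded sets. At the origin the integral is positive, because both factors have positive Fourier transforms. The depth of the well is therefore proportional to $Z^{3/2}$. Its width is set by the Pauli potential and does not shrink with the Bohr radius.

If $z\to0$ is taken afterwards in (\ref{hnc}), then $\phi\to-\ln(1-e^{-r^2/2}/2)$. The right side of (\ref{strong}) at the origin becomes
\begin{equation}
-\frac{2^{7/4}\Gamma(3/4)}{3\pi}\sum_{j\geq1}\frac{1}{2^jj^{7/4}}\simeq-0.263 .
\label{dilute}
\end{equation}

These results can be compared with the existing forms. Any first order potential has a depth proportional to $\gamma$. The two particle potential, to which the improved Kelbg form is fitted, is
\[
u_2(r)=-\ln\left((4\pi)^{3/2}\langle\br|e^{-\widehat h}|\br\rangle\right).
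\]
Its depth exceeds $\gamma^2/4$ for $\gamma\geq1$, from the ground state alone. For every $z>0$, the first is thus too shallow and the second too deep, by factors that diverge with $Z$.

The HNC expression with uniform fluid correlations \cite{dd2} replaces $\phi$ by $-c$ in $u_0$. It differs from $u_0$ by $(\phi+c)*(n_{ei}-n_e)$. For (\ref{hnc}), $\phi+c=\sum_{j\geq2}b^j/j$, so its error grows as $\gamma^{3/2}$. In (\ref{dilute}) it retains only the term $j=1$, and misses about $17\%$ of the depth.

Repulsion is simpler. For $\gamma\leq0$ the spectrum is non-negative, and on it $z/(1+z)\leq e^EF(E)\leq z$. Hence $|\ln(n_{ei}/n_e)+u_2|\leq\ln(1+z)$. As $n_{ei}\leq C$, (\ref{coulomb}) gives $|u-u_2|\leq C$ at all distances and all repulsive couplings.

\subsection{Cusp and dependence on degeneracy}

The quantum density satisfies the cusp condition $dn_{ei}/dr=-\gamma n_{ei}$ at $r=0$ \cite{kato}. Both $R$ and $\phi*n_{ei}$ have zero gradient there. Equation (\ref{main}) therefore gives
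\begin{equation}
\left.\frac{\partial u}{\partial r}\right|_{r=0}=\gamma
\label{cusp}
\end{equation}
for every coupling and degeneracy. This is the slope of the original Kelbg potential. Replacing $\lambda$ by a length $\lambda(z)$, as proposed in Ref.~\cite{source}, multiplies that slope by $(\lambda/\lambda(z))^2$ and so violates (\ref{cusp}).

The origin of this discrepancy can be seen at weak coupling. The general first order result of Ref.~\cite{source} is
\begin{equation}
u^{(1)}(r)=-\frac{2\gamma}{\pi}\int_0^\infty dk\,\widetilde G(k)\frac{\sin kr}{kr},\qquad
\widetilde G(k)=\frac{\chi(k)}{n_eS(k)},
\label{weak}
\end{equation}
where $\chi$ is the positive static response function and $\chi(0)=n_eS(0)$. The rescaled Kelbg form was obtained by replacing $S(k)$ with $S(0)$. For large $k_F\equiv\sqrt{\ln z}$ it has the depth $\pi\gamma k_F/2$.

Equation (\ref{weak}) can be evaluated for large $k_F$ without this replacement. The error terms below are uniform in $z$. Write $\chi$ as a superposition of ground state Lindhard functions \cite{maldague},
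\[
\chi(k)=-\int_0^\infty dE\,\frac{dF}{dE}\frac{\sqrt E}{2\pi^2}\,\mathcal L\!\left(\frac{k}{2\sqrt E}\right),\qquad
\mathcal L(x)=\frac12+\frac{1-x^2}{4x}\ln\left|\frac{1+x}{1-x}\right| .
\]
Here $0<\mathcal L\leq1$, $1-\mathcal L=O(x^2)$, and $\mathcal L=O(x^{-2})$. Consequently
\[
\chi(k)\leq\chi(0),\qquad \chi(k)=\frac{k_F}{2\pi^2}+O\!\left(\frac{1+k^2}{k_F}\right),\qquad \chi(k)=O\!\left(\frac{k_F^3}{k^2}\right).
\]
In $n_eS=(4\pi^3)^{-1}\int d\bp\,F(p^2)(1-F(|\bp+\bk|^2))$, replacing $F$ by a step at $k_F^2$ changes the result by $O(k_F)$. Thus
\[
n_eS(k)=\frac{kk_F^2}{4\pi^2}\left(1-\frac{k^2}{12k_F^2}\right)+O(k_F),\qquad k\leq2k_F,
\]
and $n_eS=k_F^3/3\pi^2+O(k_F)$ for larger $k$. For a sufficiently large fixed $k_0$ it follows that
\begin{equation}
\widetilde G(k)=\frac{2}{kk_F}\left(1+O\!\left(\frac{1}{kk_F}+\frac{k^2}{k_F^2}\right)\right),\qquad \frac{k_0}{k_F}\leq k\leq k_F .
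\end{equation}
Below this range $0<\widetilde G\leq1$, and above it $\widetilde G=O(k^{-2})$. These two ranges and the error terms each contribute $O(1/k_F)$ to the integral in (\ref{weak}). Therefore
\begin{equation}
u^{(1)}(r)=-\frac{4\gamma}{\pi k_F}\left(\ln\frac{k_F}{r+k_F^{-1}}+O(1)\right),\qquad0\leq r\leq k_F .
\label{log}
\end{equation}
At strong degeneracy the first order well is logarithmic and becomes shallower. The rescaled Kelbg form overestimates its depth by a factor asymptotic to $\pi^2\ln z/(8\ln\ln z)$.

Finally, the weak and strong coupling results can be combined in the single expression
\begin{equation}
u_1=u_0+\tanh\big((\phi+c)*(n_{ei}-n_e)\big).
\end{equation}
Its linear term in $\delta n=n_{ei}-n_e$ has the transform $-\delta\widetilde n/n_eS$, which reproduces (\ref{weak}). Since $|u_1-u_0|<1$, it also satisfies (\ref{coulomb}) in place of $u_0$, and it has the exact limit (\ref{strong}) and slope (\ref{cusp}).

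\section{Summary}

The electron-impurity quantum potential of Ref.~\cite{source} has been obtained without an expansion in the coupling. It is given by (\ref{main}), which requires only the one-electron density and a convolution with the Pauli potential. A local sum rule bounds the average of the remainder by $1.06\,k_BT$ for any impurity and any degeneracy. For a Coulomb center the pointwise error is bounded for repulsion and grows at most as $\ln^3Z$ for attraction. This fixes the strong coupling profile (\ref{strong}), with depth proportional to $Z^{3/2}$. The cusp (\ref{cusp}) and the first order form (\ref{log}) show that degeneracy cannot be represented by changing the length in the Kelbg potential.

Some questions are left open. An exact Pauli potential has been shown to be admissible only at sufficiently small $z$. At larger $z$ the results refer to the HNC or fitted Pauli potentials, for which the impurity density is matched exactly and the electron pair density approximately. The averaging length and the constants in the pointwise bounds depend on $z$ and have not been optimized. The bounds hold for every thermodynamic limit of $u$, but they do not establish that this limit is unique or that the remainder vanishes at large distances.

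\end{document}
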